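\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathsf{e}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\chor}{\mathfrak{c}}
\newcommand{\Chor}{\mathfrak{C}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\OO}{\mathsf{O}}
\newcommand{\Sone}{{\mathsf{S}^1}}
\newcommand{\Sonehat}{\widehat{\mathsf{S}^1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\half}{\tfrac12}
\newcommand{\zerobar}{\overline{0}}
\newcommand{\defn}[1]{{\bfseries\itshape #1}}

\begin{document}

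\title{A short proof of the classification of symmetry groups\\ for planar $n$-body choreographies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A choreography is a periodic motion in which $n$ bodies share a single closed curve, equally spaced in time and never colliding. In 2013 Montaldi and Steckles determined the symmetry groups of the planar ones: besides the groups of circular motions there are two infinite families, with three further groups when $n$ is odd. In this paper we give a short and elementary proof of their theorem. We work with the subgroup fixing the label of one body, which acts faithfully both on the plane and on time. The three exceptional groups then correspond to the three non-empty subsets of a pair of involutions. We also describe the groups of multiply covered loops, and check that every group in the list occurs.
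\end{abstract}

{\small\tableofcontents}

\section{Introduction}

Three equal masses can chase one another around a figure eight under their mutual attraction. This motion was found numerically by Moore \cite{Moore}, and Chenciner and Montgomery \cite{CM} established its existence by minimizing the action among loops with a prescribed symmetry. Ferrario and Terracini \cite{FT} extended that method to a large class of symmetry groups, and it is natural to ask which groups a motion of this kind can have.

For motions in the plane the answer was given by Montaldi and Steckles \cite[Theorem~2.3]{MS}, building on the thesis \cite{Steckles}. Our aim is to give a simpler proof of that classification. It uses only the intermediate value theorem and two standard facts about the circle group $\RR/\ZZ$: every proper closed subgroup is generated by $1/k$ for some integer $k\geq1$, and every continuous homomorphism to the unit complex numbers is $\theta\mapsto\ee^{2\pi\ii\ell\theta}$ for some integer $\ell$.

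\subsection{Configurations and symmetries}

The setting is that of \cite{MS}. Fix $n\geq3$, take the plane to be $\CC$ and the time circle to be $\TT=\RR/\ZZ$, and read the labels of the particles modulo $n$.

\begin{definition}
A \defn{choreography} is a continuous loop $u=(z_1,\dots,z_n):\TT\to\CC^n$ such that, at each time $t$, the points $z_j(t)$ are distinct, have sum zero, and satisfy $z_{j+1}(t)=z_j(t+1/n)$. We call $z=z_1$ its \defn{curve}. It is \defn{circular} if $z(t)=z(0)\,\ee^{2\pi\ii\ell t}$ for some integer $\ell$.
\end{definition}

Thus $z_{1+j}(t)=z(t+j/n)$, so $u$ and $z$ have the same periods, and the absence of collisions says that
\begin{equation}\label{eq:no collision}
z(t+j/n)\neq z(t)\qquad\text{for all $t\in\TT$ and all $j\not\equiv0\bmod n$.}
\end{equation}

Let $\Sonehat$ be the group of maps $t\mapsto\pm t+\theta$ of $\TT$. The \defn{symmetry group} of $u$ is the group $G$ of all $(A,\sigma,\tau)\in\OO(2)\times S_n\times\Sonehat$ for which
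\begin{equation}\label{eq:symmetry}
z_{\sigma(j)}(\tau(t))=Az_j(t)\qquad\text{for all $j$ and $t$.}
\end{equation}

\paragraph{Classification}
The list of groups is recalled in Theorem~\ref{thm:classification}. To obtain it we pass from $G$ to the symmetry group of the parametrized curve,
\begin{equation}\label{eq:H}
H=H(z)=\bigl\{(A,\tau)\in\OO(2)\times\Sonehat \;\bigm|\; z(\tau(t))=Az(t)\text{ for all }t\bigr\}.
\end{equation}
This group determines $G$, and if the minimal period is 1 then either component of an element of $H$ determines the other. It follows that at most two elements of $H$ reverse exactly one of the orientations of plane and time. If there are any, they generate $H$ and we have an exceptional group. If there are none, we are in the regular or the circular case.

\paragraph{Comparison to earlier literature}
The proof in \cite{MS} is organized around the \emph{core}, the subgroup of $G$ acting trivially on time, and we know of no later proof. It begins with a study of the kernels of the three projections of $G$. For trivial core it solves for the permutation parts of generators and examines each way of adjoining a time reversal. For non-trivial core it maps the motion to one with fewer particles in the punctured plane, uses a winding number argument, and lifts the symmetries back through a covering map. None of these case distinctions or constructions is needed for $H$, on which the projection to time is always injective.

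Several ingredients have appeared before. Ferrario \cite[Section~4]{Ferrario} describes symmetry groups that are transitive on the bodies by means of the isotropy subgroup of one label, together with data attached to the core; our $H$ is a copy of that isotropy subgroup. The obstructions behind Lemma~\ref{lemma:faithful}, that the curve can neither lie in a line nor retrace itself backwards, occur in the proof of \cite[Proposition~2.1]{MS}, and we prove them in full here. Comparing the two orientations underlies the groups `of type R' of \cite{BFT,Ferrario}, and it is observed in \cite[Remarks~2.4(6)]{MS} that this comparison separates the regular groups in the list from the exceptional ones. The regular symmetries of a plane curve, and their description by Fourier series, are those studied by Farris \cite{Farris}; see also \cite{BLV,PP}. What we add is the observation that faithfulness of $H$, combined with this comparison of orientations, already forces the whole list.

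\paragraph{Organization}
Section~\ref{sec:classification} contains two lemmas and the statement of the theorem, and Section~\ref{sec:proof} completes its proof. Section~\ref{sec:complements} gives two complements, which that proof does not use. We do not discuss the second part of \cite{MS}, on the topology of spaces of symmetric loops.

\section{Classification of symmetry types}\label{sec:classification}

\subsection{Notation}

We keep the symbols of \cite{MS} as far as possible.

\begin{itemize}
\item The elements of $\OO(2)$ are the \defn{rotations} $R_\alpha:w\mapsto\ee^{\ii\alpha}w$ and the \defn{reflections}. Complex conjugation is written $\kappa$.
\item The elements of $\Sonehat$ are the \defn{translations} $t\mapsto t+\theta$, written $\theta$ and forming the subgroup $\Sone$, and the \defn{reversals} $t\mapsto\theta-t$, written $\overline\theta$. We put $\eps(\tau)=1$ for a translation and $\eps(\tau)=-1$ for a reversal.
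\item In $S_n$ the identity is $e$, and $\sigma_1(j)=j+1$ and $s_1(1+j)=1-j$.
\item The element $\chor=(I,\sigma_1,-1/n)$ is a symmetry of every choreography. It generates a group $\Chor_n$ of order $n$.
\item The injective homomorphism $\iota:\OO(2)\times\Sonehat\to\OO(2)\times S_n\times\Sonehat$ is given by
$$\iota(A,\theta)=(A,e,\theta),\qquad \iota(A,\overline\theta)=(A,s_1,\overline\theta).$$
\end{itemize}

\subsection{Basic properties}

Let $u$ be a choreography with curve $z$, and let $G$ and $H$ be the groups defined by \eqref{eq:symmetry} and \eqref{eq:H}.

\begin{lemma}\label{lemma:splitting}
$G=\Chor_n\,\iota(H)$.
\end{lemma}

\begin{proof}
If $(A,\tau)\in H$ and $\eps=\eps(\tau)$, then
\begin{equation}\label{eq:lift}
z_{1+\eps j}(\tau(t))=z\bigl(\tau(t+j/n)\bigr)=Az_{1+j}(t),
\end{equation}
so $\iota(A,\tau)\in G$. Conversely, multiplying any element of $G$ on the left by a suitable power of $\chor$ gives an element $(A,\sigma,\tau)\in G$ with $\sigma(1)=1$. The case $j=1$ of \eqref{eq:symmetry} then says that $(A,\tau)\in H$. Comparing \eqref{eq:symmetry} with \eqref{eq:lift}, the particles $\sigma(1+j)$ and $1+\eps j$ occupy the same position, so they are the same particle. Hence $(A,\sigma,\tau)=\iota(A,\tau)$.
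\end{proof}

\begin{lemma}\label{lemma:faithful}
If $u$ has minimal period $1$, then both projections $H\to\OO(2)$ and $H\to\Sonehat$ are injective. In particular, the two components of an element of $H$ have the same order.
\end{lemma}

\begin{proof}
Suppose $(A,0)\in H$ with $A\neq I$. Then $z$ takes its values in $\ker(A-I)$, and so in a line through the origin, which we identify with $\RR$. The continuous real function $z(t+1/n)-z(t)$ has integral zero over $\TT$. It therefore vanishes somewhere, contrary to \eqref{eq:no collision}.

Now suppose $(I,\tau)\in H$. If $\tau=\overline\theta$, choose $t$ with $\theta-t=t+1/n$; then $z(t+1/n)=z(t)$, again contrary to \eqref{eq:no collision}. So $\tau$ is translation by a period of $z$, and hence $\tau=0$.
\end{proof}

\subsection{Symmetry types}

Each group named in Table~\ref{table:groups} is, by definition, generated by $\chor$ and the images under $\iota$ of the elements listed beside it.

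\begin{table}[ht]
\centering
\begin{tabular}{@{}lll@{}}
\toprule
Group & Elements of $\OO(2)\times\Sonehat$ & Conditions\\
\midrule
$C(n,k/\ell)$ & $(R_{2\pi\ell/k},1/k)$ & $k,\ell\geq1$ coprime\\
$D(n,k/\ell)$ & $(R_{2\pi\ell/k},1/k)$ and $(\kappa,\zerobar)$ & $k,\ell\geq1$ coprime\\
$D(n,\infty/\ell)$ & $(R_{2\pi\ell\theta},\theta)$ for all $\theta\in\Sone$, and $(\kappa,\zerobar)$ & $\ell$ coprime to $n$\\
\midrule
$C'(n,2)$ & $(\kappa,\half)$ & $n$ odd\\[2pt]
$D'(n,1)$ & $(R_\pi,\zerobar)$ & $n$ odd\\[2pt]
$D'(n,2)$ & $(\kappa,\half)$ and $(R_\pi,\zerobar)$ & $n$ odd\\
\bottomrule
\end{tabular}
\caption{The regular, circular and exceptional groups.}
\label{table:groups}
\end{table}

\begin{theorem}[Montaldi and Steckles]\label{thm:classification}
Let $n\geq3$, and let $u$ be a planar $n$-body choreography of minimal period $1$, with symmetry group $G$. Then one of the following holds:
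\begin{enumerate}
\item $u$ is circular and $G$ is conjugate to some $D(n,\infty/\ell)$;
\item $G$ is conjugate to some $C(n,k/\ell)$ or $D(n,k/\ell)$;
\item $n$ is odd and $G$ is conjugate to $C'(n,2)$, $D'(n,1)$ or $D'(n,2)$.
\end{enumerate}
\end{theorem}

\begin{remarks}
(1) The generators in the table are those of \cite{MS}, with one change. There $C'(n,2)$ and $D'(n,2)$ are defined using $g=(\kappa,\sigma_1^{(n+1)/2},-\frac1{2n})$ in place of the pair $\chor=g^2$ and $\iota(\kappa,\half)=g^n$. As $n$ is odd, $g^2$ and $g^n$ generate the same group as $g$.

(2) The normalization of the period is also made in \cite{MS}, at the start of Section~3 of that paper. In Section~\ref{sec:covers} we see that the list requires it, and we find the groups that arise without it.
\end{remarks}

\section{Proof of the classification theorem}\label{sec:proof}

By Lemma~\ref{lemma:splitting} it is enough to show that $H$ is generated by one of the rows of Table~\ref{table:groups}. We are free to rotate the plane and to move the origin of time, since this replaces $u$ by another choreography and $G$ and $H$ by conjugates. Such a \emph{change of coordinates} leaves all rotations and translations as they are. It can turn any one reflection into $\kappa$ and, independently, any one reversal into $\zerobar$.

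Call $(A,\tau)\in H$ \defn{exceptional} if $\eps(\tau)\det A=-1$.

\subsection{Groups with an exceptional element}\label{sec:exceptional}

Suppose $H$ has an exceptional element $x$. Then the exceptional elements generate $H$: if $h\in H$ is not exceptional then $hx$ is, and $h=(hx)x^{-1}$.

One component of an exceptional element reverses orientation, and so has order 2. The other preserves orientation and, by Lemma~\ref{lemma:faithful}, also has order 2, so it is a half turn. The element is therefore of the form
$$(\text{reflection},\ \half)\qquad\text{or}\qquad(R_\pi,\ \text{reversal}).$$
By Lemma~\ref{lemma:faithful} again, $H$ has at most one element of each form. After a change of coordinates, then, $H$ is generated by $(\kappa,\half)$, or by $(R_\pi,\zerobar)$, or by both.

If $(\kappa,\half)\in H$, the imaginary part of $z$ takes opposite values at $0$ and $\half$. So $z(t)$ is real for some $t$, and for this $t$ we have $z(t+\half)=\kappa z(t)=z(t)$. If $(R_\pi,\zerobar)\in H$, then $z(-t)=-z(t)$, so $z(\half)=0=z(0)$. In either case \eqref{eq:no collision} shows that $\half$ is not a multiple of $1/n$. Thus $n$ is odd, and $G$ is $C'(n,2)$, $D'(n,1)$ or $D'(n,2)$.

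\subsection{Groups with no exceptional element}\label{sec:regular}

Now every element of $H$ has the form (rotation, translation) or (reflection, reversal). Those of the first form make up a subgroup $H_0$ of index at most 2, which is compact because $z$ is continuous. By Lemma~\ref{lemma:faithful}, $H_0$ projects isomorphically onto a closed subgroup $T$ of $\Sone$.

Suppose $T$ is finite, of order $k$. Then $H_0$ is generated by an element $(R,1/k)$, and $R$ has order $k$, so $R=R_{2\pi\ell/k}$ with $\ell\geq1$ coprime to $k$. If $H=H_0$ then $G=C(n,k/\ell)$. Otherwise a change of coordinates, which does not alter $H_0$, makes $(\kappa,\zerobar)$ an element of $H$, and $G=D(n,k/\ell)$.

Finally suppose $T=\Sone$. Then $z(t+\theta)=\lambda(\theta)z(t)$ for a homomorphism $\lambda$ from $\Sone$ to the unit complex numbers. In particular $z(\theta)=\lambda(\theta)z(0)$, so $z(0)\neq0$ by \eqref{eq:no collision}, and $\lambda$ is continuous. Hence $z(t)=z(0)\,\ee^{2\pi\ii\ell t}$ and $u$ is circular, with $\ell=\pm1$ as the minimal period is 1. Rotating the plane to make $z(0)$ real gives $(\kappa,\zerobar)\in H$, and $G=D(n,\infty/\ell)$. This proves Theorem~\ref{thm:classification}. \hfill$\Box$

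\section{Multiple coverings and realization}\label{sec:complements}

\subsection{Multiply covered choreographies}\label{sec:covers}

For an integer $m\geq1$, let $\mu_m$ be the endomorphism of $\OO(2)\times\Sonehat$ with $\mu_m(A,\theta)=(A,m\theta)$ and $\mu_m(A,\overline\theta)=(A,\overline{m\theta})$.

\begin{proposition}
The curve of an arbitrary choreography $u$ can be written $z(t)=y(mt)$, where $m$ is coprime to $n$ and $y$ is the curve of a choreography of minimal period $1$. The symmetry group of $u$ is $\Chor_n\,\iota\bigl(\mu_m^{-1}(H(y))\bigr)$.
\end{proposition}

\begin{proof}
The periods of $z$ form a closed subgroup of $\Sone$, which by \eqref{eq:no collision} meets the subgroup generated by $1/n$ trivially. It is therefore generated by $1/m$ with $m$ coprime to $n$, and $z(t)=y(mt)$ with $y$ of minimal period 1. Multiplication by $m$ permutes the residues modulo $n$, so the points $y(mt+j/n)$ are the points $z(t+j/n)$ in another order. They are thus distinct with sum zero, and $y$ is the curve of a choreography.

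The identity $z(\pm t+\theta)=Az(t)$ is equivalent to $y(\pm s+m\theta)=Ay(s)$, so $H(z)=\mu_m^{-1}(H(y))$. Now apply Lemma~\ref{lemma:splitting}, which makes no assumption on the period.
\end{proof}

Since $H(y)$ was found in Section~\ref{sec:proof}, this determines the symmetry group of every choreography. For $y(t)=\ee^{\pm2\pi\ii t}$ it gives $D(n,\infty/\ell)$ with $\ell=\pm m$. If $y$ is not circular and $m>1$, it gives a finite group containing $(I,e,1/m)$. No conjugate of a finite group in Table~\ref{table:groups} contains this element, which is why the period has to be normalized in the theorem.

\subsection{Realization of the groups}

We finish with the converse of the theorem. The examples are guided by the conditions on Fourier coefficients, and the perturbed circle, in \cite[Sections~2.4 and 2.5]{MS}.

\begin{proposition}
Each finite group in Table~\ref{table:groups} is the full symmetry group of a choreography of minimal period $1$.
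\end{proposition}

\begin{proof}
A trigonometric polynomial with no frequency divisible by $n$ satisfies $\sum_jz(t+j/n)=0$, so it is the curve of a choreography as soon as \eqref{eq:no collision} holds. By compactness, \eqref{eq:no collision} survives uniformly small perturbations.

\emph{Regular groups.} Let $k,\ell\geq1$ be coprime, let $N$ be the product of the primes dividing $n$ but not $\ell$, and put $p=\ell+k(N+n)$. Each prime factor of $n$ divides exactly one of $\ell$ and $kN$, so $p$ is coprime to $n$. As $n\geq3$, it does not divide $2p$, and we can choose $q\in\{p-k,\,p+k\}$ not divisible by $n$. Put $r=p+nk$. Then $p,q,r$ are distinct, positive, congruent to $\ell$ modulo $k$, and not divisible by $n$. Consider
$$z(t)=\ee^{2\pi\ii pt}+\eta\,\bigl(\ee^{2\pi\ii qt}+c\,\ee^{2\pi\ii rt}\bigr),\qquad c\in\{0,\ii\}.$$
Condition \eqref{eq:no collision} holds for $\eta=0$, and we fix $\eta>0$ small enough that it still holds. The minimal period is 1 because $p$ and $q$ are coprime, and $(R_{2\pi\ell/k},1/k)\in H$.

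There is no exceptional element $(A,\tau)$, since one of $Az$ and $z\circ\tau$ would have only positive frequencies and the other only negative ones. Each element of $H$ therefore expresses an identity
$$z(t+\theta)=\lambda z(t)\qquad\text{or}\qquad z(\theta-t)=\lambda\overline{z(t)}.$$
In both, the first two terms of $z$ give $\ee^{2\pi\ii p\theta}=\lambda=\ee^{2\pi\ii q\theta}$, so $k\theta\in\ZZ$. Hence the group $T$ of Section~\ref{sec:regular} has order exactly $k$. Moreover $\ee^{2\pi\ii r\theta}=\lambda$, so the second identity forces $c=\bar c$. Thus $c=\ii$ gives $C(n,k/\ell)$. For $c=0$ we have $(\kappa,\zerobar)\in H$, which gives $D(n,k/\ell)$.

\emph{Exceptional groups.} Let $n$ be odd, and for small real $a,b$ consider
$$z(t)=\sin4\pi t+a\cos4\pi t+(b+\ii)\sin2\pi t.$$
Its frequencies are $\pm1,\pm2$ and its minimal period is 1. When $a=b=0$ we have $z(t)=(2\cos2\pi t+\ii)\sin2\pi t$, so $z(t)$ determines $t$ unless $t\in\{0,\half\}$. As $n$ is odd, \eqref{eq:no collision} holds in this case, and so for all small $a,b$. By Section~\ref{sec:exceptional} it remains to find the exceptional elements.

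If $(R_\pi,\overline\theta)\in H$, the imaginary part of $z$ gives $\theta=0$, and $(R_\pi,\zerobar)\in H$ precisely when $a=0$. Next, $(A,\half)\in H$ precisely when $A$ fixes $1$ and negates $b+\ii$. For orthogonal $A$ this means that $A=\kappa$ and $b=0$. So we obtain $C'(n,2)$ when $a\neq0=b$, then $D'(n,1)$ when $a=0\neq b$, and $D'(n,2)$ when $a=b=0$.
\end{proof}

\end{document}
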